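# A direct proof of the difference Macdonald–Mehta formula

Claude

*Autonomous unpublished manuscript*

## Introduction

We give a short proof of Cherednik's difference Macdonald–Mehta formula [C5] for all reduced root systems and arbitrary parameters. The same method gives the other two main theorems of [C5]: the Gaussian integral of a product of two Macdonald polynomials, and its counterpart for Jackson sums. Macdonald's evaluation formula is proved along the way.

The classical problem is to integrate a power of the discriminant of a reflection group against the Gaussian. Macdonald [M1], following Mehta, conjectured the answer, and Opdam [O1] confirmed it for Weyl groups with shift operators. In the difference version the Gaussian becomes a theta series and the integral becomes a constant term.

The proof in [C5] uses automorphisms of the double affine Hecke algebra, induction on integral multiplicities $k$ by shift operators, and a continuation to general $k$. Etingof and Kirillov [EK] treated type $A$ for integral $k$ by quantum groups. The simplest general proof that we know is due to Chalykh and Etingof [CE]. It also works with integral $k$, and rests on the theory of Baker–Akhiezer functions from [Ch]: existence, uniqueness, duality and a Weyl-type formula.

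Here $k$ never changes. We orthogonalize the monomials, ordered by the distance from their exponents to a point of the fundamental alcove, and consider the Gaussian integral of the resulting polynomial $e_b$. A $2\times2$ computation shows that reflecting $b$ in a wall multiplies this integral by one explicit factor. Orthogonality shows that the integral tends to $1$ as $b\to\infty$ deep in the antidominant chamber. So the integral at $b=0$ is the inverse of the product of the factors.

This argument occupies Sections 2–5. It needs no braid relations, duality theorem, shift operators or analytic continuation, and no constant term, norm or evaluation formula. We quote only textbook facts on affine Weyl groups and on Hall–Littlewood symmetrization.

Several ingredients are well known, although we prove what we use. The operators $Y$ and their triangularity come from [C2] (see also [M4]), and the $e_b$ are the nonsymmetric polynomials of [O2, M4, C4]. The formula in the Key Lemma is Cherednik's intertwiner relation [C1], found in type $A$ by Knop and Sahi [K, Sa]. Its use for evaluation formulas goes back to [C1]; for the Hecke-algebra treatment of Gaussian integrals see [C6, St].

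The closest precedent for our limit is Carlsson's paper [Ca], where a limit of norms normalizes Macdonald's inner product in type $A$, with no Gaussian. Such Szegő-type asymptotics were studied in [R, vD]. The constant in Section 7 is found by an argument of Macdonald [M5] and Viswanath [V]. What appears to be new is the computation of the Gaussian constant by a limit, and the proof of the Key Lemma from orthogonality on a ball.

## 1. Main results

Let $R\subset\mathbb R^n$ be a reduced irreducible root system, with $(\alpha,\alpha)=2$ for long roots. Let $R_+$ be the positive roots, $\alpha_1,\dots,\alpha_n$ the simple roots, and $W$ the Weyl group, with longest element $w_0$. Denote by $A\subset B$ the coroot and coweight lattices. Let $A_+$ be the set of sums of positive coroots, including $0$, and $B_-$ the set of antidominant coweights.

The parameters are $q$ and one variable $t_\alpha$ for each root length. Put
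$$
q_\alpha=q^{2/(\alpha,\alpha)},\qquad t_\alpha=q_\alpha^{k_\alpha},\qquad r_k=\tfrac12\sum_{\alpha\in R_+}k_\alpha\alpha^\vee,\qquad \zeta_\alpha=q_\alpha^{(r_k,\alpha)},\qquad \phi_\alpha(z)=\frac{1-t_\alpha z}{1-z}.
$$
Thus $\zeta_\alpha$ is a monomial in the $t$'s, and $\zeta_{\alpha_i}=t_{\alpha_i}$. The monomial $x_b$, $b\in B$, is regarded as the function $x_b(v)=q^{(b,v)}$. We write $f(v)$ for what is $f(q^v)$ in [C5], and $\langle f\rangle$ for the coefficient of $x_0$. Expand in powers of $q$ and $t$
$$
\Delta=\prod_{\alpha\in R}\prod_{j\ge0}\frac{1-q_\alpha^jx_{\alpha^\vee}}{1-t_\alpha q_\alpha^jx_{\alpha^\vee}},\qquad \Theta=\sum_{b\in B}q^{(b,b)/2}x_b .
$$
The series $\Theta$ is the Gaussian $\tilde\gamma^{-1}$ of [C5].

**Theorem 1.1 (Macdonald–Mehta formula).**
$$
\langle\Theta\Delta\rangle=|W|\prod_{\alpha\in R_+}\prod_{j\ge0}\frac{1-q_\alpha^j\zeta_\alpha}{1-t_\alpha q_\alpha^j\zeta_\alpha}.
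$$

For $b\in B_-$ let $m_b=\sum_{c\in Wb}x_c$. The Macdonald polynomial $p_b$ is $m_b$ plus a combination of the $m_c$ with $c\in B_-$ and $0\ne c-b\in A_+$. It is determined by $\langle p_b\,m_c(x^{-1})\Delta\rangle=0$ for all such $c$. Put $g_b=q^{(b,b)/2-(b,r_k)}$.

**Theorem 1.2.** *For $b,c\in B_-$,*
$$
\langle p_bp_c\Theta\Delta\rangle=g_bg_c\,p_c(b-r_k)\,p_b(r_k)\,\langle\Theta\Delta\rangle, \tag{1.1}
$$
$$
p_b(r_k)=q^{(b,r_k)}\prod_{\alpha\in R_+}\ \prod_{0\le j<-(\alpha,b)}\phi_\alpha(q_\alpha^j\zeta_\alpha). \tag{1.2}
$$

Formula (1.2) is the evaluation formula, first proved in [C3]. Inserting it and Theorem 1.1 into (1.1) gives the second form of Theorem 1.2 of [C5]. We prove these identities for formal $q,t$. The series converge for $|q|,|t_\alpha|<1$, and other values of $t$ are understood by continuation, as in [C5].

Now let $0<|q|<1$, fix $\log q$, and let $k_\alpha\in\mathbb C$. Put $\gamma(v)=q^{(v,v)/2}$ and
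$$
\langle f\rangle_\xi=\sum_{b\in B}f(\xi+b),\qquad \Delta^\circ=\prod_{\alpha\in R}\prod_{j\ge1}\frac{1-t_\alpha^{-1}q_\alpha^jx_{\alpha^\vee}}{1-q_\alpha^jx_{\alpha^\vee}},
$$
where $\xi\in\mathbb C^n$ and $x_{\alpha^\vee}(\xi)\notin q_\alpha^{\mathbb Z}$ for all $\alpha$.

**Theorem 1.3.** *Whenever $p_b$ and $p_c$ are defined,*
$$
\langle p_b(x)p_c(x^{-1})\gamma\Delta^\circ\rangle_\xi=g_b^{-1}g_c^{-1}\,p_c(b-r_k)\,p_b(r_k)\,\langle\gamma\Delta^\circ\rangle_\xi. \tag{1.3}
$$
*Moreover, with removable singularities in $t$ filled in,*
$$
\langle\gamma\Delta^\circ\rangle_\xi=\langle\gamma\rangle_\xi\prod_{\alpha\in R_+}\prod_{j\ge1}\frac{1-t_\alpha^{-1}q_\alpha^j\zeta_\alpha^{-1}}{1-q_\alpha^j\zeta_\alpha^{-1}}. \tag{1.4}
$$

## 2. Affine Weyl groups

An *affine root* is a function $a(v)=(\alpha,v)+j$ with $\alpha\in R$ and $j\in\mathbb Z$. We call $\alpha$ its *direction*. It is positive if it is positive on the alcove
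$$
\Omega=\{v:\ 0<(\alpha,v)<1\text{ for }\alpha\in R_+\}.
$$
The simple affine roots are $a_i=(\alpha_i,\cdot)$ and $a_0=(\alpha_0,\cdot)+1$, where $\alpha_0=-\theta$ and $\theta$ is the highest root. Put $s_av=v-a(v)\alpha^\vee$ and $s_i=s_{a_i}$.

The group $\widehat W$ is generated by $W$ and the translations $\tau_\lambda$, $\lambda\in B$. It acts on functions by $(wf)(v)=f(w^{-1}v)$. Let $\Pi$ be the stabilizer of $\Omega$. We use the following standard facts ([B], [M4, Ch. 2]).

* The reflection $s_i$ permutes the positive affine roots other than $a_i$. Also $B\cap\overline\Omega=\Pi(0)$.
* Every $w\in\widehat W$ has a reduced decomposition $\pi s_{i_l}\cdots s_{i_1}$ with $\pi\in\Pi$. The roots $a^h=s_{i_1}\cdots s_{i_{h-1}}a_{i_h}$ list the positive roots that $w$ makes negative. If $wa_i<0$, one can take $i_1=i$.

A *step* is a move $b\to b'=s_ib$ in $B$ with $a_i(b)>0$. For $\Lambda_b=\{a>0:\ a(b)<0\}$, a step gives
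$$
\Lambda_{b'}=s_i\Lambda_b\sqcup\{a_i\}. \tag{2.1}
$$
By induction on $|\Lambda_b|$, every $b\in B$ is reached by steps from a point of $\Pi(0)$.

For $\eta\in\Omega$ put
$$
b_\#=b+\tfrac12\sum_{\alpha\in R,\ (\alpha,b-\eta)>0}k_\alpha\alpha^\vee .
$$
This expression is $\widehat W$-equivariant in the pair $(b,\eta)$. It does not change unless $\eta$ crosses a root hyperplane through $b$. Hence it is independent of $\eta\in\Omega$, and
$$
(\pi b)_\#=\pi(b_\#)\ \text{ for }\pi\in\Pi,\qquad b'_\#=s_i(b_\#)\ \text{ for a step}. \tag{2.2}
$$
Let $b_-$ and $b_+$ be the antidominant and dominant points of $Wb$. Letting $\eta\to0$ shows that $b_\#\in W(b_--r_k)$. For $b\in B_-$ we have $b_\#=b-r_k$.

For $\alpha\in R_+$, write $c'\prec_\alpha c$ if $c'=c-j\alpha^\vee$ for an integer $j$ strictly between $0$ and $(\alpha,c)-\frac12$. Such a $c'$ lies on the segment $[c,s_\alpha c]$, and
$$
|c'-\eta|^2-|c-\eta|^2=|\alpha^\vee|^2\,j\,\bigl(j-(\alpha,c-\eta)\bigr)<0\quad\text{whenever }0<(\alpha,\eta)<1. \tag{2.3}
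$$
A finite set $I\subset B$ is an *ideal* if $c\in I$ and $c'\prec_\alpha c$ imply $c'\in I$. We need two kinds of ideals.

* The points of $B$ in an open or closed ball with centre in $\overline\Omega$.
* The set $I_b$ of points of $b+A$ in the convex hull of $Wb$, and its subsets $I_b^\circ=I_b\setminus Wb$ and $I_b^\circ\cup\{b_+\}$.

Recall that $c\in I_b$ if and only if $c_--b_-\in A_+$.

## 3. Difference operators

Choose $d$ with $d\,(B,B)\subset2\mathbb Z$, and let $\mathbb F$ be the fraction field of $\mathbb Q[[t^{1/2}]]$. Our scalars are $\mathbb F((q^{1/d}))$, with ring of integers $O=\mathbb F[[q^{1/d}]]$. Let $V$ be the space of Laurent polynomials, and $V_I$ the span of the $x_c$, $c\in I$.

For $a=(\alpha,\cdot)+j$ put $X_a=q_\alpha^jx_{\alpha^\vee}$, $t_a=t_\alpha$ and $C_a=\phi_\alpha(X_a)$. An index $i$ will stand for $a_i$. Define
$$
\mu=\prod_{a>0}C_a^{-1},\qquad (f,g)_\mu=\langle fg\mu\rangle,\qquad G(f,g)=\langle fg\Theta\mu\rangle,\qquad Z=G(1,1).
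$$

Put $u_c=q^{-(c,c)/2}x_c$, and $w'=\gamma w\gamma^{-1}$ for $w\in\widehat W$. Since $u_c=\gamma/\tau_c\gamma$ and $u_c\Theta=\tau_c\Theta$, we have
$$
w'u_c=u_{wc},\qquad w(f\Theta)=(w'f)\,\Theta. \tag{3.1}
$$
In particular $s_i'=s_i$ for $i>0$, and $s_0'=X_0^{-1}s_0$.

For $\ell\in\mathbb Z$ set
$$
T_{a,\ell}=t_a+C_a\,(X_a^\ell s_a-1).
$$
The operators $T_a=T_{a,0}$ are the Demazure–Lusztig operators. We also use $T_i'=t_i+C_i(s_i'-1)$, which is $T_i$ for $i>0$ and $T_{a_0,-1}$ for $i=0$. The identities $C_a+C_{-a}=1+t_a$ and $1-C_a=(t_a-C_a)X_a$ give
$$
t_aT_a^{-1}=T_a+1-t_a=X_aT_{a,-1}. \tag{3.2}
$$

Write $X=X_a$, $\sigma=X^\ell s_a$ and $m=(\alpha,c)-\ell$, so that $\sigma x_c=x_cX^{-m}$. Summing a geometric progression, we get
$$
\sigma T_{a,\ell}\,x_c=x_c\cdot\begin{cases}1+(1-t_a)(X^{-1}+\dots+X^{1-m}),&m>0,\\ t_a+(t_a-1)(X+\dots+X^{-m}),&m\le0.\end{cases} \tag{3.3}
$$
So the exponents in $T_{a,\ell}x_c$ lie on the segment from $c$ to its reflection in the hyperplane $(\alpha,v)=\ell$. We call this hyperplane the *mirror* of $T_{a,\ell}$. The mirror of $T_i'$ is the wall $a_i=0$.

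**Lemma 3.1.** *With respect to $(\ ,\ )_\mu$, the adjoint of $T_{a_i,\ell}$ is $T_{a_i,-\ell}$, and the adjoint of $\pi\in\Pi$ is $\pi^{-1}$. Moreover,*
$$
G(T_i'f,g)=G(f,T_ig),\qquad G(\pi'f,g)=G(f,\pi^{-1}g).
$$

*Proof.* The group $\widehat W$ permutes the monomials in $q,t,x$, so it acts termwise on formal sums of them and preserves constant terms. Let $\mu_i$ be $\mu$ with the factor $C_i^{-1}$ omitted. Then $s_i$ permutes the factors of $\mu_i$, and hence
$$
((T_{a_i,\ell}-t_i)f,g)_\mu=\langle(X_i^\ell s_if-f)\,g\,\mu_i\rangle=\langle f\,(X_i^{-\ell}s_ig-g)\,\mu_i\rangle .
$$
In the same way, by (3.1),
$$
G((T_i'-t_i)f,g)=\langle(s_i'f-f)\,g\,\Theta\mu_i\rangle=\langle f\,(s_ig-g)\,\Theta\mu_i\rangle=G(f,(T_i-t_i)g).
$$
For $\pi$, use $\pi\mu=\mu$. ∎

Take $\lambda\in B$ and a reduced decomposition $\tau_\lambda=\pi s_{i_l}\cdots s_{i_1}$. Let $\epsilon_h=\pm1$ be the sign of the direction of $a^h$. We call
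$$
Y_\lambda=\pi\,T_{i_l}^{\epsilon_l}\cdots T_{i_1}^{\epsilon_1}
$$
a *$Y$-operator*. All reduced decompositions are allowed; we do not need to know that they give the same result. Let $Y_\lambda^\dagger$ be the adjoint for $(\ ,\ )_\mu$.

**Lemma 3.2.** *For every ideal $I$, the operator $Y_\lambda$ preserves $V_I$, and $Y_\lambda^\dagger$ preserves $V_{-I}$. For $\eta\in\Omega$,*
$$
Y_\lambda x_c=y_cx_c+(\text{terms with exponents closer to }\eta),\qquad y_c=q^{(\lambda,\,r_k-c_\#)}.
$$

*Proof.* Put $S_a=s_aT_a$, and note that $T_as_a=S_{-a}$. Collecting the reflections by means of $wT_aw^{-1}=T_{wa}$ gives
$$
Y_\lambda=\tau_\lambda\,S_{\epsilon_la^l}^{\epsilon_l}\cdots S_{\epsilon_1a^1}^{\epsilon_1},\qquad Y_\lambda^\dagger=S_{-\epsilon_1a^1}^{\epsilon_1}\cdots S_{-\epsilon_la^l}^{\epsilon_l}\,\tau_\lambda^{-1}. \tag{3.4}
$$
Each $\epsilon_ha^h$ has positive direction.

Let $a$ have direction $\alpha\in R_+$. By (3.3), $S_ax_c$ involves only $x_c$ and the $x_{c'}$ with $c'\prec_\alpha c$. The exponents in $S_{-a}x_{-c}$ are the opposite ones. The same then holds for the inverse operators. Together with (2.3), this proves everything except the value of $y_c$.

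The coefficient of $x_c$ in $S_ax_c$ is $t_\alpha$ if $(\alpha,c-\eta)<0$, and $1$ otherwise. Since $\tau_\lambda a=a-(\alpha,\lambda)$, the powers $\epsilon_h$ of the factors of $Y_\lambda$ with direction $\alpha$ add up to $(\alpha,\lambda)$. Thus
$$
y_c=q^{-(\lambda,c)}\prod_{\alpha\in R_+,\ (\alpha,c-\eta)<0}t_\alpha^{(\alpha,\lambda)}=q^{(\lambda,\,r_k-c_\#)}.\qquad∎
$$

## 4. Macdonald polynomials

For a finite set $I\subset B$, let $V_I^\perp$ be the space of $f\in V$ with $\langle fx_{-c}\mu\rangle=0$ for all $c\in I$.

**Proposition 4.1.** *There is a basis $\{e_b\}_{b\in B}$ of $V$ with the following properties.*

1. *The polynomial $E_b=q^{(b,b)/2}e_b$ has coefficients in $O$, and its coefficient of $x_b$ is $1$.*
2. *$Y_\lambda e_b=y_be_b$. A subspace stable under all $Y$-operators is spanned by some of the $e_b$.*
3. *For every ideal $I$, the $e_b$ with $b\in I$ span $V_I$, and the remaining ones span $V_I^\perp$.*

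*Proof.* Modulo $q$, the series $\mu$ is $1$ plus terms $x_\nu$ with $0\ne\nu\in A_+$. So for any finite $I$, the matrix $(\langle x_{c'-c}\,\mu\rangle)_{c,c'\in I}$ is unitriangular modulo $q$, and hence invertible over $O$. Therefore $V=V_I\oplus V_I^\perp$, and the projections are defined over $O$. If $I$ is an ideal, both summands are stable under the $Y$-operators, by Lemma 3.2.

Fix $\eta\in\Omega$ whose distances to the points of $B$ are all different. Let $I\supset I^\circ$ be the closed and open balls in $B$ with centre $\eta$ and radius $|b-\eta|$. Then $V_I\cap V_{I^\circ}^\perp$ is a line. Let $E_b$ be its element congruent to $x_b$ modulo $V_{I^\circ}$. These elements form a basis satisfying (1).

The line is $Y$-stable, so $Y_\lambda e_b=y_be_b$. The power of $q$ in $y_b$ is $-(\lambda,b)$, so distinct $b$ have distinct systems of eigenvalues. This gives (2).

For any ideal $I$, the complementary spaces $V_I$ and $V_I^\perp$ are now spanned by complementary parts of the basis. Since $e_b\in V_I$ forces $b\in I$, counting dimensions gives (3). ∎

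If $b=\pi(0)$ with $\pi\in\Pi$, then $\{b\}$ is an ideal, so $e_b=u_b=\pi'1$.

The passage from $\mu$ to $\Delta$ is made by
$$
\operatorname{Sym}f=\sum_{w\in W}w\Bigl(f\prod_{\alpha\in R_+}\phi_\alpha(x_{-\alpha^\vee})\Bigr).
$$
We have $\mu=\Delta\prod_{\alpha\in R_+}\phi_\alpha(x_{-\alpha^\vee})$. So if $g$ is a $W$-invariant polynomial, or such a polynomial times $\Theta$, then
$$
|W|\,\langle fg\mu\rangle=\langle\operatorname{Sym}(f)\,g\,\Delta\rangle. \tag{4.1}
$$
We use the classical facts ([M2], [M3, §10]) that $\operatorname{Sym}x_c\in V_{I_c}$, and that for dominant $c$ its coefficient of $x_c$ is
$$
W_c=\prod_{\alpha\in R_+,\ (\alpha,c)=0}\phi_\alpha(\zeta_\alpha).
$$
At $v=-r_k$ only the term $w=1$ of the sum survives, because $\phi_{\alpha_i}(t_i^{-1})=0$. Hence
$$
(\operatorname{Sym}f)(-r_k)=W_0\,f(-r_k). \tag{4.2}
$$
Theorem 1.1 needs only the case $\operatorname{Sym}1=W_0$. It follows from (4.2), since division by the Weyl denominator shows that $\operatorname{Sym}1$ is constant.

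## 5. Mehta integral

**Key Lemma 5.1.** *Let $b\to b'=s_ib$ be a step, and put $z=X_i(b_\#)$. Then*
$$
e_{b'}=(T_i'+\kappa)\,e_b,\qquad \kappa=\frac{1-t_i}{1-z}.
$$

*Proof.* Choose $\eta$ in the relative interior of the facet $a_i=0$ of $\Omega$, so that $b'$ is the only other point of $B$ at distance $|b-\eta|$ from $\eta$. A generic point will do, since this wall bisects $[b,c]$ perpendicularly only for $c=b'$. Let $I\supset I^\circ$ be the closed and open balls of this radius, so that $I=I^\circ\cup\{b,b'\}$. Write $\equiv$ for congruence modulo $V_{I^\circ}$.

Moving $\eta$ slightly into $\Omega$ shows that $I^\circ\cup\{b\}$ is an ideal. By Proposition 4.1, the plane $M=V_I\cap V_{I^\circ}^\perp$ therefore has the basis
$$
e_b\equiv u_b,\qquad e_{b'}\equiv u_{b'}+\kappa u_b,
$$
for some scalar $\kappa$.

The mirror of $T_i'$ contains $\eta$, and the mirror of its adjoint contains $-\eta$. Balls are convex, so $T_i'$ preserves $V_I$ and $V_{I^\circ}$, and its adjoint preserves $V_{-I^\circ}$. Hence $T_i'M\subset M$. By (3.3),
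$$
s_i'T_i'u_b\equiv u_b,\qquad s_i'T_i'u_{b'}\equiv t_iu_{b'}+(t_i-1)u_b. \tag{5.1}
$$
The first relation gives $(T_i'+\kappa)e_b\equiv e_{b'}$. Both sides lie in $M$, so they are equal.

It remains to find $\kappa$. Take $\lambda\in B$ with $(\alpha_i,\lambda)=1$; it exists because every root is conjugate to a simple one. Then $a_i$ is the only positive root of direction $\pm\alpha_i$ that $\tau_\lambda$ makes negative. Choose a reduced decomposition with $i_1=i$.

The rightmost factor of $Y_\lambda$ in (3.4) is $s_iT_i$ if $i>0$, and $s_0T_0^{-1}$ if $i=0$. By (3.2), it is a scalar multiple of $s_i'T_i'$ in both cases. So $Y_\lambda=D\,s_i'T_i'$, where the $S$-factors of $D$ have directions $\alpha\ne\pm\alpha_i$. For these $\alpha$ we have $0<(\alpha,\eta)<1$. By (2.3), $D$ acts diagonally on $V_I/V_{I^\circ}$ in the basis $u_b,u_{b'}$. By (5.1), its entry at $u_b$ is $y_b$.

Comparing the coefficients of $u_b$ in $Y_\lambda e_{b'}=y_{b'}e_{b'}$ now gives
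$$
y_b\,(t_i-1+\kappa)=y_{b'}\,\kappa .
$$
By (2.2), $b_\#-b'_\#=a_i(b_\#)\alpha_i^\vee$, so $y_{b'}/y_b=z$. Finally $z\ne1$, since it contains a positive power of $q$. ∎

We have $T_i1=t_i$ and $t_i+\kappa=\phi_{\alpha_i}(z)$. So Lemma 3.1 gives
$$
G(1,e_{b'})=\phi_{\alpha_i}(z)\,G(1,e_b)\ \text{ for a step},\qquad G(1,e_b)=Z\ \text{ for }b\in\Pi(0). \tag{5.2}
$$
By (2.1), (2.2) and induction,
$$
G(1,e_b)=Z\,\Phi_b,\qquad \Phi_b=\prod_{a\in\Lambda_b}C_{-a}(b_\#). \tag{5.3}
$$
For $b\in B_-$, the set $\Lambda_b$ consists of the roots $(\alpha,\cdot)+j$ with $\alpha\in R_+$ and $0\le j<-(\alpha,b)$. Since $b_\#=b-r_k$, we get
$$
\Phi_b=\prod_{\alpha\in R_+}\prod_{j=1}^{-(\alpha,b)}\phi_\alpha(q_\alpha^j\zeta_\alpha). \tag{5.4}
$$

**Lemma 5.2.** *Let $r\in B$ satisfy $(\alpha_i,r)=1$ for $1\le i\le n$, and let $b=-mr$. Then $G(1,e_b)\to1$ $q$-adically as $m\to\infty$.*

*Proof.* Write $E_b\mu=\sum_cn_cx_c$, where $n_c\in O$. By Proposition 4.1(3), $n_c=0$ whenever $c$ lies in an ideal that omits $b$. We claim that
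$$
n_c=0\quad\text{if } c\ne b\text{ and }|c|^2<|b|^2+2m. \tag{5.5}
$$
If $c\in Wb$, then $c$ is closer than $b$ to any $\eta\in\Omega$, and a ball serves as the ideal. Otherwise $I_c$ serves. Indeed, $b\in I_c$ would give $c_-=b-\nu$ with $0\ne\nu\in A_+$, and then $|c|^2\ge|b|^2+2m(\nu,r)\ge|b|^2+2m$.

It follows that
$$
G(1,e_b)=\sum_cq^{(|c|^2-|b|^2)/2}\,n_c\equiv n_b\pmod{q^m}.
$$

To find the limit of $n_b$, write $\mu=\mu_+\mu_-$, separating the affine roots of positive and negative direction. Both $\mu_+$ and $x_{-b}E_b$ are $1$ plus terms $x_\nu$ with $0\ne\nu\in A_+$. Also $\mu_-^{-1}=\sum_{\nu\in A_+}\beta_\nu x_{-\nu}$ with $\beta_0=1$. Here $\beta_\nu\to0$ $q$-adically as $\nu\to\infty$, because every $X_a$ in $\mu_-$ contains a positive power of $q$. Therefore
$$
1=\langle x_{-b}E_b\,\mu_+\rangle=\langle x_{-b}E_b\,\mu\,\mu_-^{-1}\rangle=n_b+\sum_{0\ne\nu\in A_+}\beta_\nu\,n_{b+\nu}.
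$$
For each fixed $\nu\neq0$ and large $m$ we have $|b+\nu|<|b|$, so $n_{b+\nu}=0$ by (5.5). Since all $n_c\in O$, the sum tends to $0$. ∎

*Proof of Theorem 1.1.* Letting $m\to\infty$ in (5.3) and (5.4) gives
$$
Z=\langle\Theta\mu\rangle=\prod_{\alpha\in R_+}\prod_{j\ge1}\phi_\alpha(q_\alpha^j\zeta_\alpha)^{-1}. \tag{5.6}
$$
By (4.1), $\langle\Theta\Delta\rangle=|W|Z/W_0$, and $W_0$ supplies the factors with $j=0$. ∎

## 6. Fourier transforms

For any $b\in B$ put $g_b=\gamma(b_\#)/\gamma(0_\#)=q^{(b,b)/2-(b_-,r_k)}$. This extends the notation of Section 1. Define an operator $\Gamma$ by $\Gamma e_b=g_be_b$. It is scalar on
$$
M_b=V_{I_b}\cap V_{I_b^\circ}^\perp=\operatorname{span}\{e_c:\ c\in Wb\}.
$$
The operators $T_0,\dots,T_n$ and $\pi\in\Pi$ preserve $V_{I_b}$ and $V_{-I_b^\circ}$. By Lemma 3.1 they preserve $M_b$, so they commute with $\Gamma$.

**Theorem 6.1.** *For $b\in B$ and $f\in V$,*
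$$
G(1,e_b)=Z\,g_b\,e_b(0_\#),\qquad G(f,e_b)=(\Gamma f)(b_\#)\,G(1,e_b).
$$

For $f=e_c$ this is the nonsymmetric form of (1.1).

*Proof.* If $b\in\Pi(0)$, then $b$ is dominant and $g_bu_b(-r_k)=1$. So by (5.2), the first formula follows once we show that a step multiplies $g_be_b(0_\#)$ by $t_i+\kappa$.

For $i>0$ the function $C_i$ vanishes at $0_\#=-r_k$, so
$$
(T_if)(0_\#)=t_i\,f(0_\#). \tag{6.1}
$$
Since $g_{b'}=g_b$, the Key Lemma settles this case.

Let $i=0$. From $\tau_{-\theta}=s_\theta s_0$ we obtain a $Y$-operator $Y_{-\theta}=UT_0^{-1}$, where $U$ is a product of operators $T_j^{\pm1}$ with $j>0$. By (6.1), $U$ multiplies all values at $0_\#$ by one constant. Comparing $e_b$ with $e_0=1$ gives
$$
t_0\,(T_0^{-1}e_b)(0_\#)=\frac{y_b}{y_0}\,e_b(0_\#)=\frac{X_0(0_\#)}{z}\,e_b(0_\#).
$$
By (3.2), this says that $(T_0'e_b)(0_\#)=z^{-1}e_b(0_\#)$. Hence $e_{b'}(0_\#)=(z^{-1}+\kappa)e_b(0_\#)$. Also $g_{b'}=zg_b$, because $s_0\gamma=X_0\gamma$. Since $1+z\kappa=t_0+\kappa$, the first formula is proved.

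By linearity, $G(f,1)=Z\,(\Gamma f)(0_\#)$ for all $f$. For $b=\pi(0)$ this gives the second formula:
$$
G(f,e_b)=G(\pi^{-1}f,1)=Z\,(\pi^{-1}\Gamma f)(0_\#)=Z\,(\Gamma f)(b_\#).
$$
Suppose it holds for $b$, and make a step. Since $C_i(b_\#)=t_i+\kappa$, every $h\in V$ satisfies $((T_i+\kappa)h)(b_\#)=(t_i+\kappa)\,h(b'_\#)$. Therefore
$$
G(f,e_{b'})=G((T_i+\kappa)f,e_b)=(t_i+\kappa)\,(\Gamma f)(b'_\#)\,G(1,e_b)=(\Gamma f)(b'_\#)\,G(1,e_{b'}).\qquad∎
$$

*Proof of Theorem 1.2.* For $c\in I_b^\circ$, the polynomial $\operatorname{Sym}x_{-c}$ is $W$-invariant and lies in $V_{-I_b^\circ}$. So (4.1) and the definition of $p_b$ give $\langle p_bx_{-c}\mu\rangle=0$. Thus $p_b\in M_b$.

The invariant polynomial $p_c$ takes the value $p_c(b-r_k)$ at all the points $(wb)_\#$, $w\in W$. By Theorem 6.1,
$$
G(p_c,p_b)=g_c\,p_c(b-r_k)\,G(1,p_b)=g_bg_c\,p_c(b-r_k)\,p_b(-r_k)\,Z. \tag{6.2}
$$
Since $-r_k=w_0r_k$, formula (1.1) follows from (4.1).

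To prove (1.2), put $c=b_+$. Then $E_c\equiv x_c$ modulo $V_{I_b^\circ}$, and $E_c\in V_{I_b^\circ}^\perp$. By (4.1), $\operatorname{Sym}E_c=W_c\,p_b$. Now (4.2), Theorem 6.1 and (5.3) give
$$
p_b(-r_k)=\frac{W_0}{W_c}\,E_c(0_\#)=q^{(b,r_k)}\,\frac{W_0}{W_c}\,\Phi_c .
$$
The set $\Lambda_c$ consists of the roots $j-(\alpha,\cdot)$ with $\alpha\in R_+$ and $0<j<(\alpha,c)$. Also $c_\#=c+w^cr_k$, where $w^c$ is the longest element of the stabilizer of $c$ in $W$. This element permutes the roots $\alpha$ with any given value $(\alpha,c)>0$. Hence
$$
\Phi_c=\prod_{\alpha\in R_+}\ \prod_{0<j<(\alpha,c)}\phi_\alpha(q_\alpha^j\zeta_\alpha).
$$
The quotient $W_0/W_c$ supplies the factors with $j=0$. Replacing $\alpha$ by $-w_0\alpha$ gives (1.2). ∎

## 7. Jackson pairing

Let $*$ be the involution inverting $q$, $t$ and $x$. It commutes with $\widehat W$, and $C_a^*=t_a^{-1}C_a$.

**Lemma 7.1.** *The coefficients of $p_b$ are rational in $q^{1/d},t$, and $p_b^*=p_b(x^{-1})=p_{-w_0b}$.*

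*Proof.* The $Y$-operators are defined over $\mathbb Q(q^{1/d},t)$, and hence so are their eigenvectors $e_b$. So is $p_b$, which is the only element of $M_b$ congruent to $m_b$ modulo $V_{I_b^\circ}$. We work over this field.

By (3.2), $(T_if)^*=T_i^{-1}f^*$. Hence $M_b^*$ is stable under the $Y$-operators. It is a complement to $V_{I_{-b}^\circ}$ in $V_{I_{-b}}$, so it equals $M_{-b}$ by Proposition 4.1(2). This gives $p_b^*=p_{-w_0b}$. The remaining equality follows from $\Delta(x^{-1})=\Delta$. ∎

Now give $q,t$ numerical values as in Theorem 1.3. A bar will mean that $t$ is replaced by $t^{-1}$, with $q$ unchanged. Put
$$
\mu^\circ=\prod_{a>0}\overline C_a=1/\overline\mu,\qquad J(f)=\sum_{w\in\widehat W}w(f\gamma\mu^\circ).
$$
Away from the divisors $X_a=1$, the functions $\overline C_a$ are locally bounded, uniformly in $a$. The product $w\mu^\circ$ differs from $\mu^\circ$ in at most $\mathrm{const}\cdot(1+|w(0)|)$ factors. So the Gaussian makes the sum converge, locally uniformly in $\xi$ and $t^{-1}$. The same estimate, applied to $(1-X_a)J(f)$, shows that the poles along these divisors are at most simple.

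The identity $\operatorname{Sym}1=W_0$ gives $\sum_{w\in W}w\mu^\circ=\overline W_0\,\Delta^\circ$. Hence
$$
J(f)(\xi)=\overline W_0\,\langle f\gamma\Delta^\circ\rangle_\xi\qquad\text{for $W$-invariant }f. \tag{7.1}
$$

*Proof of (1.3).* Put $L(f)=G(f,1)/Z$. By Lemma 3.1, $L$ vanishes on all elements $(T_i'-t_i)f$ and $(\pi'-1)f$. So does the map $f\mapsto J(f^*)$. Indeed,
$$
((T_i'-t_i)f)^*\,\gamma\mu^\circ=t_i^{-1}C_i\mu^\circ\cdot(s_i-1)(f^*\gamma),\qquad (\pi'f)^*\,\gamma\mu^\circ=\pi(f^*\gamma\mu^\circ).
$$
The first expression is $s_i$-antiinvariant, because $C_i\overline C_i$ and $\mu^\circ/\overline C_i$ are $s_i$-invariant. Its sum over $\widehat W$ is therefore zero.

For a step, (3.3) shows that $T_i'u_b$ is $u_{b'}$ plus terms with exponents inside the segment $[b,b']$. By induction on the distance to a point of $\Omega$, every monomial is congruent, modulo the elements above, to a constant in $\mathbb Z[q^{\pm1/d},t]$. Consequently
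$$
J(f^*)=L(f)^*\,J(1).
$$

Take $f=p_{-w_0b}\,p_c$. By Lemma 7.1 and (6.2),
$$
f^*=p_b(x)\,p_c(x^{-1}),\qquad L(f)=g_bg_c\,p_c(r_k-b)\,p_b(-r_k).
$$
The coefficients of $p_b$ and $p_c$ are $*$-invariant, so $L(f)^*=g_b^{-1}g_c^{-1}p_c(b-r_k)p_b(r_k)$. Now (7.1) gives (1.3) when $\overline W_0\ne0$. The remaining values of $t$ follow by continuity. ∎

*Proof of (1.4).* The function
$$
F=J(1)/\gamma=\sum_{w\in\widehat W}u_{w(0)}^{-1}\,w\mu^\circ
$$
is meromorphic on the torus $\operatorname{Hom}(B,\mathbb C^*)$ and satisfies $wF=u_{w(0)}F$. For $a=(\alpha,\cdot)+j$ this reads $s_aF=X_a^{-j}F$. So $H=(1-X_a)F$ satisfies $s_aH=-X_a^{-j-1}H$. The reflection $s_a$ fixes the divisor $X_a=1$ pointwise, and hence $H$ vanishes on it.

Thus $F$ is holomorphic. The relations $\tau_\lambda F=u_\lambda F$ determine its Laurent coefficients from the constant one, so $F=K\Theta$ for a constant $K$.

To find $K$, assume that all $|t_\alpha|>1$, and multiply by $\overline\mu$:
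$$
K\,\Theta\overline\mu=\sum_{w\in\widehat W}u_{w(0)}^{-1}\prod_{a>0,\ w^{-1}a<0}\frac{t_a^{-1}-X_a}{1-t_a^{-1}X_a}.
$$
Average over the compact torus $|x_c|=|q|^{(c,\eta)}$, where $\eta\in\Omega$. On it each factor expands in nonnegative powers of $X_a$.

Let $b=w(0)$. A root $a$ in the product satisfies $a(b)\le0\le a(0)$, so its direction $\alpha$ has $(\alpha,b)\le0$. Hence every exponent $c$ in the term of $w$ satisfies $(c,b)\le-(b,b)$. Only the terms with $b=0$, that is $w\in W$, can contribute to the average. Their sum is $\overline W_0\Delta^\circ/\mu^\circ$, whose constant term is $\overline W_0$. Thus $K\overline Z=\overline W_0$.

Here $\overline W_0\ne0$, and $(\gamma\Theta)(\xi)=\langle\gamma\rangle_\xi$. So (7.1) gives
$$
\langle\gamma\Delta^\circ\rangle_\xi=\langle\gamma\rangle_\xi/\overline Z,
$$
which is (1.4) by (5.6). The left side is entire in $t^{-1}$, so the identity extends to all $t$. ∎
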